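# Finite-Time Blowup of the Density for the Two-Dimensional Barotropic Compressible Navier–Stokes System with Strong Viscosities and Smooth Forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two-dimensional compressible flows with constant shear viscosity and bulk viscosity $\rho^\beta$, $\beta\ge1$, the density is known to remain bounded for arbitrarily large data. We show that the density can blow up when the fluid is made *more* viscous. Suppose that the shear viscosity grows faster than every power of the density, as in the Barus law $\mu=\mu_0e^{\varepsilon P}$ with any $\varepsilon>0$. Then, for any smooth periodic data without vacuum, there is a force, smooth in space and time up to and including the final time, under which the density becomes infinite. The velocity stays bounded and no vacuum forms. For $\mu=\mu_0+\varepsilon\rho^\alpha$ the same holds with a $C^k$ force once $\alpha$ is large. For suitable parallel shear flows, the force can be taken arbitrarily small.

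## 1. Introduction and main results

The motion of a viscous barotropic fluid on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ is governed by
$$
\begin{cases}\rho_t+\operatorname{div}(\rho u)=0,\\ (\rho u)_t+\operatorname{div}(\rho u\otimes u)=\operatorname{div}\mathbb S+\rho f,\end{cases}\qquad 
\mathbb S=\mu(\nabla u+\nabla u^{\mathsf T})+(\lambda\operatorname{div}u-P)\,\mathrm{Id},\tag{1.1}
$$
with the initial condition
$$(\rho,u)|_{t=0}=(\rho_0,u_0).\tag{1.2}$$
Here $\rho$ is the density, $u$ the velocity and $f$ an external force. The viscosities $\mu>0$, $\lambda\ge0$ and the pressure $P$ are smooth functions of $\rho\in(0,\infty)$. We put
$$\nu=2\mu+\lambda,\qquad \kappa(\rho)=\frac{2\rho\mu'(\rho)}{\nu(\rho)},\tag{1.3}$$
and assume that, for all sufficiently large $\rho$,
$$|P'|\le C\mu',\qquad |\mu^{(j)}|+|\lambda^{(j)}|+|P^{(j)}|\le C_j\,\mu^{1.01}\quad(j\ge0).\tag{1.4}$$

The main examples have $P=\rho^\gamma$ and $\lambda=\rho^\beta$, with any $\gamma>1$ and $\beta>0$, together with one of the laws
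$$\mu=\mu_0e^{\varepsilon P}\qquad(\mu_0,\varepsilon>0),\tag{1.5}$$
$$\mu=\mu_0+\varepsilon\rho^\alpha\qquad(\mu_0\ge0,\ \varepsilon>0,\ \alpha>\max\{\beta,\gamma\}).\tag{1.6}$$
The first is the classical law of Barus [3], for which $\kappa(\rho)\to\infty$ as $\rho\to\infty$. For the second, $\kappa(\rho)\to\alpha$.

The large-data theory of (1.1) rests on an upper bound for the density. For constant $\mu$, $\lambda=\rho^\beta$ and $f=0$, Vaigant–Kazhikhov [17] obtained such a bound, and hence global strong solutions, when $\beta>3$. Huang–Li [11] lowered the condition to $\beta>4/3$ and allowed vacuum. Fan–Jiang–Li–Lü [8] reached every $\beta>1$, and the endpoint $\beta=1$ was settled by Fan–Huang–Lei [7] and Li–Liang–Ye [13]. For certain density-dependent shear viscosities, global large solutions are known under rotational symmetry; see Huang–Lei–Meng [10] and K. Li [12].

In the opposite direction, Merle–Raphaël–Rodnianski–Szeftel [14] constructed three-dimensional implosions for constant viscosities. Chen–Liu–Zhu [4] did so for viscosities proportional to $\rho^\delta$, with $\delta$ below a threshold smaller than $1/2$. In these solutions inertia overcomes a weak viscosity. An earlier example of Vaigant [16] uses an unbounded force.

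Taken together, these results suggest that viscosities which grow fast enough with the density should prevent implosion, at least in two dimensions. We prove that, for smoothly forced flows, they do not.

We write $L^q=L^q(\mathbb T^2)$. The $C^k$ norm of a force includes all derivatives in $(x,t)$ of order at most $k$ on $\mathbb T^2\times[0,T]$.

**Definition 1.1.** A solution $(\rho,u)$ of (1.1) *implodes at time $T$* if it is smooth on $\mathbb T^2\times[0,T)$ and
$$\inf\rho>0,\qquad \sup|u|<\infty,\qquad \lim_{t\to T}\|\rho(\cdot,t)\|_{L^\infty}=\infty .$$

Our first result concerns forces of class $C^\infty$.

**Theorem 1.1.** *Assume (1.4) and $\kappa(\rho)\to\infty$ as $\rho\to\infty$. Let $T>0$, and let $\rho_0>0$ and $u_0$ be smooth. Then there is $f\in C^\infty(\mathbb T^2\times[0,T])$ such that the solution of (1.1)–(1.2) implodes at time $T$. Moreover, for every $1\le q<\infty$,*
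$$\sup_{0\le t<T}\big(\|\mu(\rho)\|_{L^q}+\|\nabla u\|_{L^q}\big)<\infty.\tag{1.7}$$

The second result covers power laws.

**Theorem 1.2.** *For every integer $k\ge1$ there is a number $\kappa_k$, depending only on $k$, with the following property. If (1.4) holds and $\liminf_{\rho\to\infty}\kappa(\rho)>\kappa_k$, then the conclusion of Theorem 1.1 holds with $f\in C^k(\mathbb T^2\times[0,T])$ and $q\le k$. In particular, this applies to (1.6) whenever $\alpha>\kappa_k$.*

The third result shows that the force is needed only as a trigger.

**Theorem 1.3.** *Let $k\ge1$ and $T,\eta>0$, and assume the hypotheses of Theorem 1.1 or of Theorem 1.2. Take*
$$\rho_0\equiv\varrho,\qquad u_0=(U\sin2\pi x_2,\,0),$$
*with $\varrho$ sufficiently large and then $U$ sufficiently large. Then the force in the corresponding theorem can be chosen so that*
$$\|f\|_{C^k}\le\eta,\qquad \operatorname{supp}f\subset\{|x|\le\eta\}\times[T-\eta,T].$$

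**Remark 1.1.** Smooth solutions with positive density are unique by the usual energy estimate, which justifies speaking of *the* solution. Our solutions remain smooth up to time $T$ away from a single fluid particle. Regarded as independent of $x_3$, they also solve the system on $\mathbb T^3$.

**Remark 1.2.** For the law (1.5), estimate (1.7) bounds the density in every $L^q$ and the velocity in every $W^{1,q}$, $q<\infty$. Thus the lower-order bounds of [11, 17] hold for our solutions, and it is precisely the $L^\infty$ bound of the density that fails. This happens for every $\beta$ and every $\varepsilon>0$, although (1.5) tends to a constant in $C^\infty_{\rm loc}$ as $\varepsilon\to0$.

**Remark 1.3.** We do not remove the force. The global theorems quoted above are stated for $f=0$; we expect them to persist for smooth $f$, and we do not use them. The numbers $\kappa_k$ are large and are not computed. Our results say nothing about small exponents in (1.6), or about constant $\mu$ with $\beta<1$.

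Let us describe the proof. Let $\theta(\rho)=\int_1^\rho\nu(r)r^{-1}dr$. Across a thin material layer the traction is continuous, and so is the quantity
$$\dot\theta(\rho)+2\mu(\rho)D+P(\rho),$$
where $D$ is the rate of stretching along the layer. For constant $\mu$, this is the continuity of the effective viscous flux on which [11] is built. If $\mu'>0$ and $D<0$, it produces an instability instead. Shortening the layer by a factor $N$ multiplies a small density contrast by about $N^{\kappa}$.

We place a very weak layer in a shear flow and let it grow into a stiff fibre of viscosity $K$. The fibre is compressed with the surrounding fluid, so it carries a stress $K$ times larger. Inside it we grow a much thinner soft layer, inclined to the fibre at the angle $K^{-2/3}$. This layer feels almost none of the extra normal stress, but it feels a shear stress amplified by $K^{1/3}$. Its interior is therefore a new and much faster shear flow, and the step can be repeated. The densities of the fibres tend to infinity. Inertia plays no role at leading order.

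The strategy of nesting ever finer layers and placing the errors in the force is due to Córdoba and Martínez-Zoroa [5]. See [1] for forces smooth in space and time, [15] for the incompressible Navier–Stokes equations, and [18] for an unforced construction. The jump relations for layered media [2] and the loading of a stiff fibre by its matrix [6] are classical. Iterated laminates were used in [9] to concentrate gradients in static elliptic problems. The step specific to this paper is the pair consisting of a fibre and an inclined soft layer, both generated by the flow itself.

Section 2 sets up the Lagrangian formulation. Section 3 constructs one thin layer, and Section 4 combines two layers to amplify a shear flow. Theorems 1.1–1.3 are proved in Section 5.

## 2. Preliminaries

In Sections 2–4, $\rho_0$ is fixed, and $\varrho\ge3$ and $\kappa_0\ge200$ are numbers such that
$$\text{(1.4) holds and }\ \kappa\ge\kappa_0\quad\text{on }[\varrho-1,\infty).\tag{2.1}$$
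On this half-line, $r\mu'(r)\ge\kappa_0\mu(r)$, $r^{200}\le C\mu(r)$ and $|P|\le C\mu$. Consequently, on $\{r\ge1/2:\mu(r)\le2H\}$, the quantities $r$, $\theta$, $1/\mu$, $1/\theta'$ and each derivative of $\mu,\lambda,P$ are bounded by $CH^2$. On that set, changing $r$ by at most $1/H$ changes $\mu(r)$ by a factor $1+o(1)$ as $H\to\infty$.

We distinguish two kinds of constants.

- The letter $C$, and the constants implicit in $O(\cdot)$, may depend on $\mu,\lambda,P,\rho_0,\varrho$ and on the orders of differentiation $k,m$. "Large $N$" means that $N$ exceeds a number with this dependence. Our other large parameters exceed $N$, so a factor $C$ can be absorbed into a power of any of them.
- The letter $p$ denotes a generic exponent that depends **only on $k$ or $m$**. In particular, it is independent of $\kappa_0$.

A *motion* is a smooth map $X:\mathbb T^2\times[0,T]\to\mathbb T^2$ with $X(y,0)=y$ and $\det\nabla_yX>0$. Each $X(\cdot,t)$ is a covering map homotopic to the identity, hence a diffeomorphism. A dot denotes the time derivative at fixed label $y$. We set
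$$F=\nabla_yX,\qquad \rho=\frac{\rho_0}{\det F},\qquad A=\dot FF^{-1},\qquad \mathbb S=\mu(A+A^{\mathsf T})+(\lambda\operatorname{tr}A-P)\,\mathrm{Id}.$$

Let $(y_1,y_2)$ be any positively oriented orthonormal label coordinates. Write $d=\partial_1X$, $h=\partial_2X$ and $v^\perp=(-v_2,v_1)$. The density $\rho$ and the velocity $u=\dot X\circ X^{-1}$ solve (1.1) with the force $f[X]$ defined by
$$\rho_0\,f[X](X,t)=\rho_0\ddot X+\partial_1(\mathbb Sh^\perp)-\partial_2(\mathbb Sd^\perp).\tag{2.2}$$
For $X'=X+\xi$, we mark the associated quantities by primes and put
$$\mathcal R(\xi)=\rho_0\ddot X'+\partial_1(\mathbb S'h'^\perp)-\partial_2(\mathbb S'd'^\perp)-\rho_0f[X](X',t).\tag{2.3}$$
Then $\mathcal R(0)=0$ and $f[X']-f[X]=(\mathcal R(\xi)/\rho_0)\circ X'^{-1}$.

Let $B_r$ be the ball of radius $r$ about the label $0$. We call $X$ *$(H,J)$-bounded on a time interval $I$* if the following hold on $B_{1/H}\times I$:

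- $F^{-1}$ and all derivatives of $X$ in $(y,t)$ of orders $1,\dots,J$ are bounded by $H$;
- $\rho\ge1$ and $\mu(\rho)\le H$.

**Lemma 2.1.** *For each $m$ there is $p$ with the following property for large $H$. Let $X$ be $(H,m+4)$-bounded on $I$. Suppose that, at a point of $B_{1/(2H)}\times I$, the derivatives of $\xi$ of order at most $m+3$ are bounded by $\eta\le H^{-p}$. Then at that point $\det F'>0$, and $\rho',A',\mathbb S'$ differ from $\rho,A,\mathbb S$ by at most $H^p\eta$. At its image under $X'$, the derivatives of $f[X']-f[X]$ of order at most $m$ are bounded by $H^p\eta$.*

*Proof.* The set $X(B_{1/H},t)$ contains the disc of radius $1/(2H^2)$ about $X(y,t)$. On this set, $f[X]$ has $m+1$ derivatives bounded by a power of $H$. The expression (2.3) is a smooth function of the derivatives of $\xi$ of order at most three, and it vanishes at $\xi=0$. The assertions follow from the mean value theorem and the chain rule. ∎

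Next, introduce the frame and the scalar quantities
$$e=\frac d{|d|},\quad n=e^\perp,\quad D=e\cdot Ae,\quad \Omega=n\cdot Ae,\quad \sigma_e=e\cdot\mathbb Sn,\quad\sigma_n=n\cdot\mathbb Sn.$$
Both $D=\partial_t\log|d|$ and $\Omega=n\cdot\dot e$ depend on $d$ alone. Define $\psi$ by
$$h=\psi d+\frac{\rho_0}{\rho|d|}\,n.\tag{2.4}$$

**Lemma 2.2.** *We have*
$$\dot\theta(\rho)+2\mu D+P=-\sigma_n,\qquad \frac{\rho\mu|d|^2}{\rho_0}\,\dot\psi=\sigma_e,\tag{2.5}$$
$$A=D\,e\otimes e+\Omega\,(n\otimes e-e\otimes n)+\frac{\sigma_n+P-\lambda D}{\nu}\,n\otimes n+\frac{\sigma_e}{\mu}\,e\otimes n.\tag{2.6}$$

*Proof.* By definition,
$$\sigma_n=\nu\,n\cdot An+\lambda D-P=\nu\operatorname{tr}A-2\mu D-P,\qquad \sigma_e=\mu\,(e\cdot An+\Omega).$$
These give (2.6). Since $\dot\theta(\rho)=-\nu\operatorname{tr}A$, they also give the first identity in (2.5). Finally, differentiate (2.4), using $\dot h=Ah$, $\dot d=Ad$ and $\dot n=-\Omega e$. The component along $e$ reads $e\cdot An+\Omega=\rho|d|^2\dot\psi/\rho_0$, which proves the second identity. ∎

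Fix a label. A *laminate state over $F$* is a matrix function of $t$ with the same first column $d$ and the same traction $\mathbb Sn$ as $F$. By Lemma 2.2, its density $r$ solves
$$\dot\theta(r)+2\mu(r)D+P(r)=-\sigma_n.\tag{2.7}$$
Its coefficient $\psi$ is then found by integrating the second identity in (2.5). Its velocity gradient is (2.6) with the coefficients evaluated at $r$.

Given $N$ and $\Gamma\ge N^2$, we use the notation
$$s=\Gamma(T-t),\qquad I_j=\{t:0\le s\le jN/4\},\qquad g(t)=(1+s)^{-\kappa_0/10}.$$
The function $g$ is increasing, and $|I_4|\le1$. The instability described in the Introduction is a contraction backward in time.

**Lemma 2.3.** *Let $N$ be large, and suppose that $D\le-\Gamma/(5(1+s))$ on $I_j$, $j\le4$. Then, for $r\ge\varrho-1$,*
$$b(r,t):=\frac r{\nu(r)}\big(2\mu'(r)D+P'(r)\big)\le-\frac{\dot g}g.\tag{2.8}$$
*If $\dot v+bv=G$ with any coefficient $b\le-\dot g/g$, then*
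$$v(t)=E(t,T)v(T)-\int_t^TE(t,t')G(t')\,dt',\qquad 0<E(t,t')\le\frac{g(t)}{g(t')}\le1.\tag{2.9}$$
*This applies to $v=\theta(r_1)-\theta(r_2)$ whenever $r_1,r_2\ge\varrho-1$ solve (2.7) with right-hand sides differing by $G$.*

*Proof.* We have $|D|\ge N/10$, so (1.4) gives $|P'|\le\mu'|D|$. Hence $b\le\kappa D/2\le-\dot g/g$. Formula (2.9) holds with $E(t,t')=\exp\int_t^{t'}b$. Finally, $b$ is the derivative of $2\mu D+P$ with respect to $\theta$. Therefore $\theta(r_1)-\theta(r_2)$ solves a linear equation whose coefficient is an average of $b$. ∎

## 3. Construction (I): a thin layer

The following proposition inserts a layer of prescribed final density into a motion, at the cost of a small change of the force.

**Proposition 3.1.** *For each $m\ge5$ there are integers $J_m\ge m+4$ and $c_m\ge2$, depending only on $m$, such that the following holds for large $N$. Let $j\in\{2,3\}$, $I_j\subset(0,T]$, and*
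$$N^2\le\Gamma\le H,\qquad w=H^{-c_m},\qquad N^{\kappa_0}\ge w^{-20(m+3)}.\tag{3.1}$$
*Let $X$ be $(H,J_m)$-bounded on $I_j$, and fix label coordinates. Let $r_*$ solve (2.7) at $y=0$, with a prescribed value $r_*(T)$. Suppose that, for some $K_*\le H$ and all $t\in I_j$,*
$$D(0,t)\le-\frac\Gamma{4(1+s)},\qquad \rho(0,t),\ r_*(t)\in\{r\ge\varrho-\tfrac12:\ \mu(r)\le K_*\}.\tag{3.2}$$
*Then there is a motion $X'=X+\xi$, with $\xi$ supported in $B_{1/(2H)}\times I_j$, that has the following properties.*

1. *$X'$ is $(w^{-m-1},m)$-bounded on $I_j$, and $\|f[X']-f[X]\|_{C^m}+\sup|\dot\xi|\le w^{1/2}$.*
2. *There is a laminate state $F_*$ over $F(0,\cdot)$, with density $r_*$, such that*
$$|F'F_*^{-1}-\mathrm{Id}|+|\rho'-r_*|+|A'-A_*|+|\mathbb S'-\mathbb S_*|\le w^{1/2}$$
*for $y_1=0$, $|y_2|\le w/2$ and $t\in I_{j-1}$.*
3. *On the support of $\xi$,*
$$\rho'\ge\varrho-1,\qquad\mu(\rho')\le2K_*,\qquad |A'|\le C\Big(1+\sup_{I_j}(|A|+|\mathbb S|)(0,t)\Big).$$

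*Proof.* Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. The layer will have length $l=H^{-p}$ and thickness $w\ll l$. The exponent of $l$ is chosen in Step 1, and $c_m$ is chosen last.

Put $z=y_2/w$. A bar denotes a quantity of $X$ evaluated on $y_2=0$. Consider functions of $(y_1,z,t)$ on $\{|y_1|\le l,\ |z|\le2\}\times I_j$. We call such a function *tame* if its derivatives up to the order needed below are bounded by $H^p$. We call it *$g$-tame* if they are bounded by $H^pg(t)$. The construction has $m+3$ stages, each using finitely many derivatives of the preceding ones, and this determines $J_m$.

*Step 1: the leading profile.* Let $r(y_1,z,t)$ solve (2.7) with the coefficients $\bar D,\bar\sigma_n$ and the final value
$$r(y_1,z,T)=\bar\rho(y_1,T)+\chi(y_1/l)\chi(z)\big(r_*(T)-\bar\rho(y_1,T)\big).$$

On $B_{2l}$, the quantities $\rho,A,\mathbb S,D,\sigma_n$ differ from their values at $y=0$ by at most $H^pl$. For small $l$, Lemma 2.3 therefore applies with $D=\bar D$. By (2.9) and a continuity argument backward in time, the solution with final value $r_*(T)$ stays within $H^pl$ of $r_*$. We fix $l\le1/(4H)$ so that all these differences are below $H^{-3}$.

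The function $\bar\rho$ solves the same equation as $r$, and solutions of a scalar equation do not cross. Hence $r$ exists on $I_j$ and lies between $\rho(0,t)$ and $r_*(t)$, up to an error $H^{-3}$.

Each derivative of $\theta(r)$ in $(y_1,z)$ solves $\dot v+b(r,t)v=G$, where $G$ involves only derivatives of lower order. Time derivatives are read off from the equation. By (2.9) and induction, $r$ is tame.

Moreover, $\theta(r)-\theta(\bar\rho)$ equals its final value times $\exp\int_t^T\tilde b$, where $\tilde b\le-\dot g/g$ is tame. Thus $r-\bar\rho$ is $g$-tame.

Let $t_0$ be the left endpoint of $I_j$, and define
$$\psi=\bar\psi+\int_{t_0}^t\Big(\frac{\bar\rho\mu(\bar\rho)}{r\mu(r)}-1\Big)\dot{\bar\psi}\,dt',\qquad 
h=\psi\bar d+\frac{\bar\rho_0}{r|\bar d|}\bar n,\qquad \xi_1=\int_{-1}^z(h-\bar h)\,dz'.$$
By Lemma 2.2, $(\bar d,h)$ is a laminate state over $\bar F$. Since $g$ is increasing, $\xi_1$ is $g$-tame. It vanishes for $z\le-1$ and near $|y_1|=l$, and it is independent of $z$ for $z\ge1$.

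*Step 2: the correctors.* We look for
$$\tilde\xi=\sum_{i=1}^{m+3}w^i\xi_i(y_1,y_2/w,t).$$
The columns of $\nabla(X+\tilde\xi)$ are
$$\partial_1X(y_1,wz,t)+\sum w^i\partial_1\xi_i,\qquad \partial_2X(y_1,wz,t)+\sum w^{i-1}\partial_z\xi_i.$$
Consequently $w\mathcal R(\tilde\xi)$, written in the variables $(y_1,z,t)$, is a smooth function of $w$ near $w=0$. It has the form $-\partial_z(\mathbb S'd'^\perp)+w(\cdots)$. Its value at $w=0$ vanishes, because a laminate state has the traction $\bar{\mathbb S}\bar n$, which does not depend on $z$.

For $i\ge2$, the coefficient of $w^{i-1}$ is
$$-\partial_z(\mathcal L\,\partial_z\xi_i)+Q_i.$$
Here $Q_i$ depends only on $X$ and $\xi_1,\dots,\xi_{i-1}$. The operator $\mathcal L$ is the linearization of $\mathbb Sd^\perp$ with respect to the second column of $F$, taken at $(\bar d,h)$.

The function $Q_i$ is $g$-tame if $\xi_1,\dots,\xi_{i-1}$ are. To see this, multiply all of them by $\vartheta\in[0,1]$. At $\vartheta=0$ we have $Q_i=0$, since $\mathcal R(0)=0$. The determinant of $(\bar d,\bar h+\vartheta\partial_z\xi_1)$ is affine in $\vartheta$, so the corresponding density stays between $\bar\rho$ and $r$. Hence $\partial_\vartheta Q_i$ is a linear combination of derivatives of $\xi_1,\dots,\xi_{i-1}$ with tame coefficients. Integration in $\vartheta$ gives the claim.

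We now solve
$$\mathcal L\,\partial_z\xi_i=\int_{-1}^zQ_i\,dz',\qquad\xi_i|_{z=-1}=0.\tag{3.3}$$
In accordance with (2.4), write
$$\partial_z\xi_i=\psi_i\bar d-\frac{\bar\rho_0}{r\nu(r)|\bar d|}\,\theta_i\bar n .$$
Linearizing (2.5), we see that (3.3) is the triangular system
$$\dot\theta_i+b(r,t)\theta_i=G_i,\qquad\dot\psi_i=\tilde G_i+a\,\theta_i,$$
where $a$ is tame and $G_i,\tilde G_i$ are $g$-tame.

We solve the first equation backward from $\theta_i(T)=0$, and the second forward from $\psi_i(t_0)=0$. By (2.9),
$$|\theta_i(t)|\le\int_t^T\frac{g(t)}{g(t')}H^pg(t')\,dt'\le H^pg(t).$$
The same bound holds for $\psi_i$, since $g$ is increasing. Differentiating the system gives equations of the same form. Thus $\xi_i$ is $g$-tame. It vanishes for $z\le-1$ and near $|y_1|=l$.

All coefficients of $w\mathcal R(\tilde\xi)$ up to that of $w^{m+2}$ now vanish. If $c_m$ is large, the density stays within $H^{-3}$ of $r$ for all values of the expansion parameter between $0$ and $w$. Taylor's formula therefore gives
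$$|\partial^\iota_{y_1,z,t}\mathcal R(\tilde\xi)|\le H^pw^{m+2}\qquad(|z|\le2,\ |\iota|\le m).\tag{3.4}$$

*Step 3: behavior above the layer.* The formulas of Step 2 define $\xi_i$ for all $z$. We claim that, for $z\ge1$, $\xi_i$ is a polynomial in $z$ of degree at most $i-1$.

This is true for $i=1$. Suppose that it is true for the indices below $i$. For $y_2\ge w$, the corresponding partial sum of $\tilde\xi$ equals $w$ times a polynomial in $(y_2,w)$. Since $\mathcal R(0)=0$, its contribution to $w\mathcal R$ is $w^2\Psi(y_1,wz,t,w)$, with $\Psi$ smooth. The coefficient $Q_i$ of $w^{i-1}$ thus has degree at most $i-3$ in $z$, and it vanishes if $i=2$. For $z\ge1$, the coefficients of $\mathcal L$ do not depend on $z$. The claim now follows from (3.3).

The coefficients of these polynomials are determined by their values on $1\le z\le2$, so they are $g$-tame. It follows that
$$|\partial^\iota_{y,t}\tilde\xi|\le H^pw\qquad(w\le y_2\le l,\ |\iota|\le m+3).\tag{3.5}$$

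*Step 4: localization.* Let $\chi_0(t)$ vanish near $t_0$ and equal $1$ on $I_{j-1}$, with derivatives bounded by powers of $H$. Set
$$\xi=\chi_0(t)\chi(y_2/l)\,\tilde\xi,$$
extended by zero. The support of $\xi$ is covered by three regions.

- For $y_2\ge w$, estimate (3.5) and Lemma 2.1 bound the change of the force in $C^m$ by $H^pw$.
- For $|y_2|\le2w$ and $t\in I_j\setminus I_{j-1}$, condition (3.1) gives $g(t)\le(N/4)^{-\kappa_0/10}\le w^{m+3}$. The derivatives of $\xi$ of order at most $m+3$ are then at most $H^pw$, and Lemma 2.1 gives the same bound.
- For $|y_2|\le2w$ and $t\in I_{j-1}$, we have $\xi=\tilde\xi$. Here $F'$ and $\dot F'$ are within $H^pw$ of $(\bar d,h)$ and its time derivative, so $\det F'>0$. Each Eulerian derivative is a combination of $\partial_{y_1}$, $w^{-1}\partial_z$ and $\partial_t$ with tame coefficients. By (3.4), the force changes in $C^m$ by at most $H^pw^2$.

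Thus $X'$ is a motion. We also have $|\dot\xi|\le H^pw$, $|F'^{-1}|\le H^p$ and $\|\xi\|_{C^m}\le H^pw^{1-m}$. None of the exponents $p$ depends on $c_m$, so we may now fix $c_m$ large enough to obtain the estimates in (1).

For $y_1=0$ and $|z|\le1/2$, the state $(\bar d,h)$ is independent of $z$ and has density $r_*$. This proves (2).

At every point of the support, $(\rho',A')$ is within $H^pw$ either of $(\rho,A)$ or of the corresponding pair for $(\bar d,h)$. Hence (3) follows from Step 1 and (2.6). This also supplies the density bounds required in (1). ∎

## 4. Construction (II): amplification of the shear

**Definition 4.1.** A motion has a *shear core with parameters $(N,M,k,\varrho)$* if there are $\Gamma\in[N^2,M]$ and orthonormal vectors $e_0,n_0$ such that $I_4=[T-N/\Gamma,T]\subset(0,T]$, the motion is $(M,k+4)$-bounded on $I_4$, and
$$|A(0,t)-\Gamma\,e_0\otimes n_0|\le\Gamma N^{-10},\qquad|\rho(0,t)-\varrho|\le N^{-5}\qquad(t\in I_4).\tag{4.1}$$
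We call $I_4$ the *window* of the core.

Thus $N$ is the total shear that the core undergoes during its window, and $M$ controls the regularity of the motion.

**Proposition 4.1.** *There is a nondecreasing sequence of numbers $Q_k\ge15$, $k\ge1$, depending only on $k$, with the following property. Assume (2.1) with $\kappa_0=Q_k^2$. Let $N$ be large, $M\le N^{Q_k}$ and $\varrho'\in[\varrho,\varrho+1]$. Let $X$ have a shear core with parameters $(N,M,k,\varrho)$.*

*Then there is a motion $X'$ having a shear core with parameters $(M,M^{Q_k},k+1,\varrho')$ and window contained in $I_1$. It satisfies:*

1. *$X'=X$ outside $B_\delta\times I_4$ for some $\delta\le M^{-2}$, and*
$$\|f[X']-f[X]\|_{C^k}+\sup|\dot X'-\dot X|\le1/M.$$
2. *For $t\in I_4$, on the set $X'(B_\delta,t)=X(B_\delta,t)$, the new density is at least $\varrho-1$, and the $L^k$ norm of $\mu(\rho')+|\nabla u'|$ is at most $1/M$.*
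3. *There is a label $y^*\notin B_{M^{-Q_k}}$ such that $\mu(\rho'(y^*,t))\ge M$ throughout the new window.*

*Proof.* Set
$$K=M^{100},\qquad\phi=K^{-2/3},\qquad\delta=(K^2M)^{-k},\qquad m_2=k+5,\qquad m_1=J_{m_2}.$$
Define $R>\varrho$ by $\mu(R)=K$. Since $R^{200}\le CK$, we have $R\le M$.

We shall apply Proposition 3.1 twice, with parameters $(H_1,w_1)$ and $(H_2,w_2)$. These four numbers will be powers of $M$ whose exponents depend only on $k$. We choose $Q_k$ so large that
$$M^{Q_k}\ge w_i^{-20(m_i+3)}\qquad(i=1,2).$$
Since $N^{\kappa_0}\ge M^{Q_k}$, condition (3.1) will hold both times.

*Step 1: mollification.* As in Nash-type iterations, we first smooth the motion to avoid a loss of derivatives. Let $\tilde X$ be a mollification of $X$ in $(y,t)$, of width $\delta'$, that uses only earlier times. Let $\zeta$ be a cutoff equal to $1$ on $B_{\delta/2}\times I_3$ and supported in $B_\delta\times\{s<7N/8\}$. Put
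$$X^0=X+\zeta(\tilde X-X).$$
Then $\|X^0-X\|_{C^{k+3}}\le M^p\delta'$.

By Lemma 2.1, we can choose $\delta'=M^{-p}$ so that the velocity, the quantities $\rho,A$, and the force in $C^k$ all change by at most $1/K$. The motion $X^0$ is $(H_1,J_{m_1})$-bounded on $I_3$ for some $H_1=M^p\ge\max\{K^3,2/\delta\}$.

In the rest of the proof, unadorned quantities refer to $X^0$ at $y=0$. On $I_3$ they satisfy (4.1) with an extra factor $2$, and
$$|A|+|\mathbb S|\le C\Gamma,\qquad|\dot A|=|\ddot FF^{-1}-A^2|\le CM^2.\tag{4.2}$$

*Step 2: the stiff fibre.* Choose the $y_1$-axis so that $d(T)$ is a positive multiple of $n_0-e_0$. We integrate $\dot d=Ad$ backward, regarding it as a perturbation of the pure shear. The propagator of the pure shear has norm at most $1+N$ on $I_4$. Up to a constant factor, we obtain
$$d=n_0-(1+s)e_0+O(N^{-7}).$$
It follows that
$$D=-\Gamma\Big(\frac{1+s}{1+(1+s)^2}+O(N^{-7})\Big)\le-\frac{\Gamma}{3(1+s)}.\tag{4.3}$$

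Let $r_*$ solve (2.7) with $r_*(T)=R$. By Lemma 2.3,
$$0<\theta(r_*)-\theta(\rho)\le\theta(R)-\theta(\rho(T)).$$
Thus $r_*>\rho$ and $\theta(r_*)\le\theta(R)+CN^{-5}$. The latter inequality gives $r_*\le R+CR/K$, and so $\mu(r_*)\le2K$.

Proposition 3.1 applies with $m=m_1$, $j=3$, $H=H_1$ and $K_*=2K$. It gives a motion $X^1$ that is $(H_2,J_{m_2})$-bounded on $I_2$, where $H_2=w_1^{-m_1-1}$. At $y=0$ and on $I_2$, this motion agrees with a laminate state $F_*$ up to errors $w_1^{1/2}\le K^{-3}$.

By (2.6) and (4.2), $|A_*|\le C\Gamma$. The difference of the normal stresses in the fibre is
$$\Sigma:=e\cdot\mathbb S_*e-n\cdot\mathbb S_*n=2\mu(r_*)\Big[\Big(1+\frac{\lambda(r_*)}{\nu(r_*)}\Big)D-\frac{\sigma_n+P(r_*)}{\nu(r_*)}\Big].\tag{4.4}$$
The last fraction is $O(\Gamma/\mu(r_*))+O(1)$. Together with (4.3), this yields
$$|\Sigma|\le CK\Gamma\quad\text{on }I_2,\qquad -3K\Gamma\le\Sigma(T)\le-\tfrac12K\Gamma.\tag{4.5}$$

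*Step 3: an inclined direction.* Let $v=v_1e+v_2n$ solve $\dot v=A_*v$ with $v(T)=e+\phi n$. Thus $v=F_*\tau$ for a fixed label vector $\tau$. By (2.6),
$$\dot v_1=Dv_1+\frac{\sigma_e}{\mu(r_*)}v_2,\qquad\dot v_2=-\Big(D+\frac{\dot r_*}{r_*}\Big)v_2.\tag{4.6}$$
Put $L=|d(t)|/|d(T)|\ge1$. Then $v_2=\phi R/(r_*L)$ and $|v_1/L-1|\le CN\phi R$. Since $N\phi R\le M^2K^{-2/3}$ is small, the slope $\varphi=v_2/v_1$ satisfies
$$0<\varphi\le2\phi R\le2MK^{-2/3}\quad\text{on }I_2.\tag{4.7}$$

Take new label coordinates whose first axis is parallel to $\tau$. Denote by $\tilde e,\tilde n,\tilde D,\tilde\Omega,\tilde\sigma_e,\tilde\sigma_n$ the corresponding quantities for $X^1$ at $y=0$. Up to errors $O(K^{-3})$, the new frame is
$$\frac{e+\varphi n}{\sqrt{1+\varphi^2}},\qquad\frac{n-\varphi e}{\sqrt{1+\varphi^2}}.$$
In this frame, the normal and tangential tractions of $\mathbb S_*$ are, respectively,
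$$\sigma_n+\frac{\varphi^2\Sigma-2\varphi\sigma_e}{1+\varphi^2},\qquad\frac{(1-\varphi^2)\sigma_e-\varphi\Sigma}{1+\varphi^2}.$$
By (4.5) and (4.7), $\varphi^2|\Sigma|\le CM^2K^{-1/3}\Gamma$. Hence, on $I_2$,
$$
\begin{aligned}
\tilde D&=D+O(\Gamma K^{-1/4}),&\qquad\tilde\Omega&=O(\Gamma),\\
\tilde\sigma_n&=\sigma_n+O(\Gamma K^{-1/4}),&\tilde\sigma_e&=-\varphi\Sigma+O(\Gamma).
\end{aligned}\tag{4.8}
$$
In particular, $\tilde D\le-\Gamma/(4(1+s))$.

*Step 4: the soft layer.* Let $\tilde r$ solve
$$\dot\theta(\tilde r)+2\mu(\tilde r)\tilde D+P(\tilde r)=-\tilde\sigma_n,\qquad\tilde r(T)=\varrho'.$$
By (4.8), the density $\rho$ of $X^0$ solves the same equation up to an error $O(\Gamma K^{-1/4})$. As long as $\tilde r\ge\varrho-1$, Lemma 2.3 gives
$$\theta(\tilde r)-\theta(\rho)=E(t,T)\big(\theta(\varrho')-\theta(\rho(T))\big)+O(NK^{-1/4}),\qquad0<E\le1.$$
A continuity argument then shows that $\varrho-\frac12\le\tilde r\le\varrho+2$ on $I_2$.

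We apply Proposition 3.1 to $X^1$ in the new coordinates, with $m=m_2$, $j=2$, $H=H_2$ and $K_*=4K$. Call the resulting motion $X'$. It is $(M^{Q_k},k+5)$-bounded on $I_2$. By (2.6) and (4.8), on $I_1$ we have
$$A'(0,t)=-\frac{\varphi\Sigma}{\mu(\tilde r)}\,\tilde e\otimes\tilde n+O(\Gamma),\qquad|\rho'(0,t)-\tilde r|\le K^{-3}.\tag{4.9}$$

*Step 5: the new core.* Define
$$\Gamma'=-\frac{\phi\,\Sigma(T)}{\mu(\varrho')}.$$
By (4.5), $C^{-1}K^{1/3}\Gamma\le\Gamma'\le CK^{1/3}\Gamma$. Hence $M^2\le\Gamma'\le M^{Q_k}$. The window $W=[T-M/\Gamma',T]$ lies in $I_1$, and $\Gamma|W|\le CMK^{-1/3}$.

We check that the first term in (4.9) is almost constant on $W$.

- The time derivatives of $\log r_*$, $\tilde r$, $\tilde e$ and $\log\varphi$ are $O(\Gamma)$, by (2.6) and (4.6). These quantities therefore vary by $O(MK^{-1/3})$.
- Consequently $r_*$ varies by $O(M^2K^{-1/3})$. By (1.4), the functions $\log\mu$, $\lambda/\nu$ and $P/\nu$ have derivatives $O(K^{0.01})=O(M)$ there. Their values at $r_*$ vary by $O(M^3K^{-1/3})$.
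- By (4.2), $D$ varies by $O(M^3K^{-1/3})$. Also, $\sigma_n/\nu(r_*)=O(\Gamma/K)$.

Since $M^3K^{-1/3}\le K^{-1/4}=M^{-25}$, we deduce from (4.4) and (4.9) that, on $W$,
$$|A'(0,t)-\Gamma'\,\tilde e(T)\otimes\tilde n(T)|\le CM^{-25}\Gamma',\qquad|\rho'(0,t)-\varrho'|\le CM^{-25}.$$
Thus $X'$ has the asserted shear core.

It remains to verify (1)–(3). All three modifications are supported in $B_\delta\times I_4$, and adding their estimates gives (1).

The set $X(B_\delta,t)$ equals $X'(B_\delta,t)$, because the two diffeomorphisms agree outside $B_\delta$. Its area is at most $C\delta^2$. On this set, Step 1 and Proposition 3.1(3) give $\rho'\ge\varrho-1$ and $\mu(\rho')+|A'|\le K^2$. The choice of $\delta$ now proves (2).

Finally, let $y^*=(0,w_1/2)$ in the coordinates of Step 2. This label lies outside $B_{1/H_2}$, so it is unaffected by Step 4 and lies outside $B_{M^{-Q_k}}$. Its density is within $K^{-3}$ of $r_*$, and $\mu(r_*)\ge K/2$ on $W$. This proves (3). ∎

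## 5. Proofs of Theorems 1.1–1.3

We first construct a motion with prescribed initial data and a shear core.

**Lemma 5.1.** *Let $\rho_0>0$ and $u_0$ be smooth, and let $T>0$, $k\ge1$ and $\varrho\ge3$. For every sufficiently large $N$, there is a motion with $\dot X(\cdot,0)=u_0$ that has a shear core with parameters $(N,N^3,k,\varrho)$.*

*Proof.* On $[0,T/4]$, follow the flow of $u_0$ multiplied by a cutoff in time. On $[T/4,T/2]$, follow a smooth flow that compresses or dilates a neighborhood of the particle with label $0$ until its density is $\varrho$. This gives a motion $Z$, independent of $N$ and stationary for $t\ge T/2$.

Let $x^*=Z(0,T)$, and set $X=\Phi_t\circ Z$, where
$$\Phi_t(x)=\Big(x_1+N^2a(t)\frac{\sin2\pi(x_2-x_2^*)}{2\pi},\ x_2\Big).$$
Here $a$ is smooth, $a=0$ for $t\le T/2$, and $a=t-T$ for $t\ge3T/4$.

The map $\Phi_t$ preserves area. For $t\ge3T/4$, we therefore have $\rho(0,t)=\varrho$ and $A(0,t)=N^2e_1\otimes e_2$. The derivatives of $X$ of order at most $k+4$, as well as $F^{-1}$, are $O(N^2)$. The lemma follows with $\Gamma=N^2$. ∎

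*Proof of Theorem 1.2.* Put $\kappa_k=Q_k^2$, and choose $\varrho$ such that (2.1) holds with $\kappa_0=\kappa_k$. Let $X_0$ be given by Lemma 5.1, with $N=N_0$ large and $M_0=N_0^3$.

Apply Proposition 4.1 repeatedly with $\varrho'=\varrho$. We obtain motions $X_i$ with shear cores whose parameters satisfy
$$N_{i+1}=M_i,\qquad M_{i+1}=M_i^{Q_k}.$$
Their windows $W_i$ are nested, and $|W_i|\le1/N_i\to0$.

Since $X_{i+1}=X_i$ for $t\notin W_i$, the sequence is eventually constant on every compact subinterval of $[0,T)$. Its limit defines a smooth pair $(\rho,u)$ on $\mathbb T^2\times[0,T)$ with the initial values (1.2). Moreover,
$$\sum_i\|f[X_{i+1}]-f[X_i]\|_{C^k}\le\sum_i\frac1{M_i}\le\frac2{M_0}.\tag{5.1}$$
Hence $f[X_i]$ converges in $C^k(\mathbb T^2\times[0,T])$ to a force $f$, and $(\rho,u)$ solves (1.1) with this force.

By Proposition 4.1(1), the velocity is bounded. By Proposition 4.1(2), the density is bounded below by the minimum of $\varrho-1$ and the least density of $X_0$. The same assertion shows that the $L^k$ norm of $\mu(\rho)+|\nabla u|$ increases by at most $1/M_i$ at step $i$. This proves (1.7) for $q\le k$.

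The label $y^*$ produced at step $i$ lies outside $B_{1/M_{i+1}}$, so no later step affects it. By Proposition 4.1(3),
$$\|\mu(\rho(\cdot,t))\|_{L^\infty}\ge M_i\qquad\text{for all }t\in W_{i+1},\ t<T.$$
The density is bounded below and $\mu$ is continuous. Therefore $\|\rho(\cdot,t)\|_{L^\infty}\to\infty$ as $t\to T$. ∎

*Proof of Theorem 1.1.* Call a pair $(k,\varrho)$ admissible if (2.1) holds with $\kappa_0=Q_k^2$. Since $\kappa(\rho)\to\infty$, there is a list of admissible pairs along which $k\to\infty$, each pair being obtained from the preceding one by raising one of its entries by $1$.

Start with the first pair and iterate Proposition 4.1 as above. Each application produces a core with regularity index $k+1$ and with any chosen density in $[\varrho,\varrho+1]$. The relation $M\le N^{Q_k}$ is preserved when $k$ increases, because $Q_k$ is nondecreasing. We may therefore pass to the next pair in the list as soon as the next value of $N$ is large enough for that pair. Since $N_i\to\infty$, every pair is reached after finitely many steps.

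The index $k_i$ used at step $i$ thus tends to infinity, and
$$\|f[X_{i+1}]-f[X_i]\|_{C^{k_i}}\le1/M_i.$$
Each $f[X_i]$ is smooth on $\mathbb T^2\times[0,T]$. Hence the sequence converges in every $C^k$, and its limit belongs to $C^\infty(\mathbb T^2\times[0,T])$. The remaining assertions follow as in the proof of Theorem 1.2, now for every $q<\infty$. ∎

*Proof of Theorem 1.3.* Let $\varrho$ be so large that $(k,\varrho)$ is admissible, and put $\omega=4\pi^2\mu(\varrho)/\varrho$. The Kolmogorov flow
$$\rho\equiv\varrho,\qquad u=\big(Ue^{-\omega t}\sin2\pi x_2,\ 0\big)$$
solves (1.1) with $f=0$. Let $X_0$ be its motion, and define $\Gamma=2\pi Ue^{-\omega T}$ and $N=\Gamma^{1/12}$.

The particle with label $0$ stays at the origin, and
$$A(0,t)=\Gamma e^{\omega(T-t)}e_1\otimes e_2.$$
The window has length $N^{-11}$, so (4.1) holds for large $U$. The derivatives of $X_0$ of order at most $k+4$, as well as $F^{-1}$, are $O(\Gamma)$. Hence $X_0$ has a shear core with parameters $(N,N^{13},k,\varrho)$.

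The largeness required of $N$ in Proposition 4.1 does not depend on $u_0$. We can therefore start either of the preceding iterations from $X_0$, with initial index $k$. Since $f[X_0]=0$, estimate (5.1) gives $\|f\|_{C^k}\le2N^{-13}$.

All modifications take place in $B_{M_0^{-2}}\times W_0$, where $M_0=N^{13}$. Thus $f$ vanishes outside $\{|x|\le CN^{-13}\}\times[T-N^{-11},T]$. Taking $U$ large completes the proof. ∎
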